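# A Tight Bound for the Dynamic Closest Pair Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the update time of dynamic closest pair on the word RAM, in the worst case over word lengths, is $\Theta(\log\log n)$. For $n$ points with $w$-bit integer coordinates in any fixed dimension, we maintain the exact closest pair in linear space and $O(\log\log_w n)$ amortized expected time per insertion or deletion. The best previous bound in terms of $n$ was $O(\sqrt{\log n/\log\log n})$, the cost of predecessor search. The key technique is a sparse partition over short signatures, whose levels are rebuilt many points at a time.

We also prove a cell-probe lower bound of $\Omega(\log\min\{\log w,\log_w n\})$. It holds on the line, with unlimited space, amortization, and bounded error. The two bounds match whenever $w\ge 2^{\log^{\varepsilon}n}$ for a constant $\varepsilon>0$. As far as we know, this is the first super-constant lower bound for the problem in a model that allows hashing.

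## 1 Introduction

Finding the closest pair of a point set is a basic step in clustering, collision detection, and greedy matching. These applications change the set between queries, so the cost of an update is what matters.

Let $S$ be a set of $n$ points in $\{0,\dots,2^w-1\}^k$ under the $L_t$-metric, where $k$ is a constant and $t$ is a constant positive integer or $\infty$. The ***dynamic closest pair*** problem is to report two points of $S$ at minimum distance after each insertion or deletion.

Rabin [21] showed that hashing lowers the cost of the static problem from $\Theta(n\log n)$ to $O(n)$. No comparable gain is known for updates. Golin et al. [13] and Bespamyatnikh [5] achieve $O(\log n)$ time. The parallel structure of Wang, Yu, Gu, and Shun [24] takes this as its benchmark for work-efficiency, and spends $O(m(1+\log((n+m)/m)))$ work on a batch of $m$ updates. On the word RAM, Chan [7] reduces the problem to predecessor search. This gives $O(\log w)$ or $O(\sqrt{\log n/\log\log n})$ time, and the latter cannot be improved for predecessor search [4, 20]. The known lower bound comes from sorting, and says nothing once hashing is allowed. Appendix B discusses more related work.

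Our first contribution is a data structure with $O(\log\log_w n)$ update time (Theorem 3), an exponential improvement in terms of $n$. It never locates most points exactly. It only sorts them into $O(\log_w n)$ levels according to how soon they could belong to the closest pair, and it finds the level of a new point by binary search.

Our second contribution shows that this search cannot be avoided (Theorem 10). A point does not know, when it is inserted, at which scale it will later be searched for. We prove that a search can therefore find the point only by discovering its approximate age, and we hide that age behind an instance of static predecessor search. In particular, constant update time is impossible even for $w=\Theta(\log n)$. For $w=2^{\sqrt{\log n}}$ the complexity is $\Theta(\log\log n)$, so the problem is strictly harder than maintaining a priority queue and strictly easier than predecessor search.

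Two questions remain open. For $w=\Theta(\log n)$, our upper bound equals the known $O(\log\log n)$ and our lower bound is $\Omega(\log\log\log n)$. Also, our data structure is sequential, and we do not give a batch-parallel version.

## 2 Review of Shifted Quadtrees

We use the shifting technique of Chan [7], in the style of locality-sensitive orderings [8]. Let $\Delta=2^c$ be the least power of two with $\Delta\ge 6k^2$, and fix $W$ with $w+3\le W=O(w)$. For $0\le j\le k$, let $v_j$ be the integer with $W-1$ base-$\Delta$ digits, all equal to $2kj$. For $c\le o<2c$ and $0\le j\le k$, consider the map
$$p\mapsto 2^o p+(v_j,\dots,v_j).$$

We read the image as a string of $W$ symbols. The $i$th symbol consists of the $i$th most significant base-$\Delta$ digits of the $k$ coordinates, so prefixes correspond to grid cells. Write $\operatorname{lcp}$ for the length of the longest common prefix of two strings. A pair is ***deepest*** under a map if it has the largest lcp among all pairs of $S$.

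**Lemma 1.** *Every closest pair is deepest under one of these $O(1)$ maps.*

*Proof.* Let the pair have distance $\delta$. Choose $o$ so that $k\sigma\le 2^o\delta<2k\sigma$ for some power $\sigma\geq 1$ of $\Delta$. After scaling by $2^o$, two points in one cell of side $\sigma$ would be at distance less than $k\sigma$. So no two points share such a cell, under any shift.

Modulo $\Delta\sigma$, the shifts are $2kj\rho$, where $\rho=1+\Delta+\dots+\sigma\in[\sigma,2\sigma)$. They are cyclically at least $2k\sigma$ apart. Hence, in each coordinate, at most one shift separates the pair in the grid of side $\Delta\sigma$. One of the $k+1$ shifts separates it in no coordinate. ∎

If the deepest pairs have lcp $\ell^*$, then at most $\Delta^k$ points share any prefix of length $\ell^*$.

## 3 Computational Model

For the upper bound we use a randomized ***word RAM*** with $w\ge\log n$ and the standard instructions, including multiplication. As usual, constants that depend only on $w$ are precomputed. Logarithms in asymptotic bounds are taken to be at least 1.

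Linear-space dictionaries take $O(1)$ amortized expected time per operation. When $w\ge\log^3 n$, sorting takes linear expected time [3], so Thorup's reduction [22] gives a linear-space priority queue with $O(1)$ expected time per operation. Appendix A describes our other word-level primitives. We always report the lexicographically first closest pair. The answers therefore reveal nothing about our random choices, and updates may depend on earlier answers.

For the lower bound we use the ***cell-probe model***. Memory consists of $w$-bit cells with $w$-bit addresses, initially zero, and only accesses to cells are charged. The random bits and the current time are free. The amortized update time is $t$ if every legal sequence of $U$ updates, starting from the empty set and keeping at most $n$ points, takes at most $tU$ probes in expectation.

## 4 Dynamic Data Structure

For each map of Section 2, we maintain a set of ***candidate*** pairs that includes all deepest pairs. The candidates are kept in a priority queue, ordered by distance (raised to the power $t$ if $t<\infty$) and then lexicographically. By Lemma 1, the answer is the smallest of the $O(1)$ minima. From now on we fix one map.

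We work in ***phases***. A phase that starts with $n$ points inserts them into a new structure and then handles $\max\{1,\lceil n/2\rceil\}$ updates. Let $s$ be a constant fixed in Section 5.

**Short words.** Suppose that $w\le\log^{2s}n$, or that $w$ is below a suitable constant. We then follow Chan [7]. We form each string by interleaving bits in $O(\log w)$ time, and store the strings in a y-fast trie [25]. Pairs at most $\Delta^k$ positions apart are candidates, and a second y-fast trie serves as the priority queue. An update takes $O(\log w)=O(\log\log_w n)$ amortized expected time.

In the rest of Sections 4 and 5, $w$ is larger. Put $q=\lceil (w+3)^{1/s}\rceil$ and $W=q^s$, so that $q\ge\log^2 n$.

**Labelers.** Consider a set $X$ of distinct strings, each with $q+2$ symbols of $kq$ bits. For $y\in X$, let $\lambda(y)$ be the largest lcp of $y$ with another string of $X$. Let $\lambda^*=\max_y\lambda(y)$. Both are $-1$ if $|X|\le1$. A ***labeler*** maintains $X$ under updates, assigns an integer label to every string, reports label changes, and guarantees:

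> **(∗)** No label exceeds $\lambda^*$, and every $y$ with $\lambda(y)=\lambda^*$ has label $\lambda^*$.

Section 5 gives a labeler with $O(\log\log_w n)$ update time and $O(1)$ amortized label changes per update. It also provides the largest label in $O(1)$ time.

**Signatures.** As in signature sorting [3], we find the largest lcp one base-$q$ digit at a time. Arrange the positions $0,\dots,W-1$ in a complete $q$-ary tree of intervals, of height $s$. Every interval $I$ has a set $S_I\subseteq S$, and the root has $S$.

Suppose that $I$ has children $I_1,\dots,I_q$. The ***signature*** of a point in $S_I$ has $q+2$ symbols:

- a fingerprint of the part of its string before $I$;
- a fingerprint of each part $I_1,\dots,I_q$;
- a unique identifier.

It can be computed in $O(1)$ time (Appendix A). Without fingerprint collisions, two signatures have lcp $r\in\{1,\dots,q\}$ exactly when the lcp of the two strings lies in $I_r$.

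The signatures of $S_I$ are stored in a labeler, created on first use. We define $S_{I_r}$ as the set of points of $S_I$ with label $r$. Thus a label change causes at most two updates one step lower in the tree.

At a leaf $\{\ell\}$, a dictionary groups $S_{\{\ell\}}$ by the true prefix of length $\ell$. All pairs inside a group of size at most $\Delta^k$ are candidates. We also count the groups at the leaf that have at least two members.

**Obtaining the closest pair.** After each update with $|S|\ge2$, we run a check. We descend from the root, always moving to the child named by the largest label, and stop if that label names no child. The check succeeds if we reach a leaf that has a group with at least two members.

**Lemma 2.** *If the check succeeds, all deepest pairs are candidates. If no fingerprints collide, the check succeeds.*

*Proof.* Let $\ell^*$ be the lcp of the deepest pairs, and call their points deep. Suppose the descent is at an interval $I\ni\ell^*$ such that $S_I$ contains all deep points, as holds at the root. Let $\ell^*\in I_r$. Equal strings have equal fingerprints, so every deep point has $\lambda\ge r$ in the labeler of $I$. Hence $\lambda^*\ge r$, with equality if there are no collisions.

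If $\lambda^*>r$, the descent stops or moves to the right of $\ell^*$. No group there has two members, so the check fails. If $\lambda^*=r$, then (∗) puts all deep points in $S_{I_r}$, and the descent continues to $I_r$. At the leaf $\{\ell^*\}$, every deepest pair lies in a group of size at most $\Delta^k$. ∎

If the check fails, we replay the phase with new fingerprints. A phase has a collision with probability $O(n^2W2^{-q})\le 1/2$, so the expected number of attempts is at most two.

The tree has constant height, and each step down multiplies the number of updates by a constant. An attempt therefore makes $O(n)$ updates to labelers, groups, and priority queues in total. With Theorem 5 below, this proves the following theorem.

**Theorem 3.** *The closest pair of $n$ points with $w$-bit coordinates in any fixed dimension can be maintained in $O(n)$ words of space and $O(\log\log_w n)$ amortized expected time per insertion or deletion. The answer is always correct and is available in $O(1)$ time.*

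## 5 Packed Sparse Partition

We now construct the labeler. Like the sparse partition of Golin et al. [13], it has levels of geometrically decreasing size. Unlike that structure, it stores each string on only one level, in a bucket as in a burst trie [14]. Buckets are packed into words, so rebuilding a level takes far less than constant time per string.

### 5.1 Structure

A string, its label, and some working fields form a ***record*** of $b=\Theta(q^2)$ bits. Let $\gamma\ge3$ be the absolute constant of Appendix A. Put $T=b^\gamma$, $\tau=5T$, and $s=2\gamma+5$. Then $\tau b^2\le w$, so $O(\tau)$ records fit in $O(1)$ words. We keep the number of strings with each label in a single word, which gives the largest label in $O(1)$ time.

Let $U=O(n)$ be the number of updates so far. While $U<T$, we keep one sorted packed array with the exact labels $\lambda(y)$. Afterwards, let $L$ be the least integer with $Tb^L>U$, and put $T_i=Tb^{L-i}$ for $0\le i\le L$. Note that $L=O(\log_w n)$ and $L\le b$.

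***Level*** $i$ has a threshold $d_i$, where $-1=d_0\le d_1\le\dots\le d_L$. Level 0 consists of ***tier*** 0, of depth $e_0=0$. Level $i\ge1$ consists of tiers $2i-1$ and $2i$, of depths
$$e_{2i-1}=\max\{d_i,\ d_{i-1}+1\},\qquad e_{2i}=d_i+1 .$$
A tier $j$ of level $i\geq1$ is ***tight*** if $e_j=d_i+1$. In that case $e_{j-1}\ge d_i$.

A ***node*** of tier $j$ is a prefix of length $e_j$, and it holds the strings of $X$ with that prefix. Some nodes are ***heavy***. The root is always heavy, and ancestors of heavy nodes are heavy. Each string is stored at the first tier where its node is not heavy. The strings of that node form its ***bucket***.

Each tier has a dictionary of its heavy nodes. A tier of level $i\ge1$ also has a hash table with $\Theta(T_{i-1}/\tau)$ ***slots***. A bucket is assigned to a slot by multiply-shift hashing of its prefix [9]. The records in a slot form a sorted packed array, in which every bucket is contiguous.

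### 5.2 Updates

**Algorithm 1.**

*Update*$(y)$:

1. Find the tier $j$ of $y$ by binary search on the heavy nodes. Insert or delete $y$ in its slot.
2. Relabel $y$, if inserted, and its at most two neighbors in the bucket. If the bucket has at least two strings, use $\lambda$, computed from adjacent records. Otherwise use $e_j-1$.
3. If the bucket has $2\tau$ strings, ***burst*** it. Make its node heavy, along with every descendant that holds more than $\tau$ strings. Store its strings anew, keeping their labels.
4. Increment $U$ and update $L$. Call *Rebuild*$(i)$ for the smallest $i\ge1$ such that $T_i$ divides $U$, if there is one.

*Rebuild*$(i)$:

5. Let $X_i$ be the strings stored on levels $i$ and deeper (all of $X$ if $i=1$). Label each $y\in X_i$ with the maximum of $d_{i-1}$ and its largest lcp with another string of $X_i$. Report the changes in sorted order.
6. For $r=i,\dots,L$, let $d_r$ be the largest $d>d_{r-1}$ such that at least $3T_r$ strings of $X$ have label at least $d$. If there is none, let $d_r=d_{r-1}$.
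7. On levels $i$ and deeper, make heavy exactly the nodes that hold more than $\tau$ strings of $X_i$. Store $X_i$ anew.

When $L$ increases, Line 4 rebuilds from level 1. A ***period*** of level $i\ge1$ is the time between two consecutive choices of $d_i$, and it lasts $T_i$ updates. A period of level 0 is the time during which $L$ is unchanged. Heavy nodes may lose strings, but they are unmarked only on Line 7.

### 5.3 Analysis

**Lemma 4.** *The following invariants hold, and they imply* (∗).

- *(a) If the bucket of $y$ has at least two strings, the label of $y$ is $\lambda(y)$.*
- *(b) If $y$ is alone in its bucket, at tier $j$ of level $i$, its label is less than $e_j$. If the tier is tight, the label is $d_i$.*
- *(c) $d_i\le\lambda^*$ for all $i$.*
- *(d) During one period of level $i$, at most $5T_i$ strings ever have $\lambda>d_i$ or lie in a heavy node of tier $2i$.*

*Proof.* We use induction on time.

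First consider Line 5. If $y\in X_i$ has $\lambda(y)>d_{i-1}$, the string attaining $\lambda(y)$ lies in the same heavy node of tier $2i-2$. So $y$ receives the label $\lambda(y)$. Otherwise $y$ is alone in that node and receives $d_{i-1}$. By (a) and (b), a string outside $X_i$ either has label $\lambda(y)$, or has both its label and $\lambda(y)$ at most $d_{i-1}$. Hence Line 6 counts exactly the strings with $\lambda\ge d$.

For any $d$, an update changes whether $\lambda\ge d$ for at most one string other than the updated one, since that string must be the only other one with the same prefix of length $d$. Suppose Line 6 chooses $d_r>d_{r-1}$. Then at least $3T_r-2T_r>0$ strings have $\lambda\ge d_r$ throughout the period. If instead $d_r=d_{r-1}$, the inequality is inherited from level $r-1$. This proves (c).

Fewer than $3T_r$ strings have $\lambda>d_r$ at the start of the period. A string enters a heavy node of tier $2r$ either by being inserted, or when that node is made heavy, at which time it has $\lambda>d_r$. So each update adds at most two strings to the set counted in (d). For level 0, (d) follows from $U\le T_0$. In particular, a node of tier $2L$ holds at most $5T_L=\tau$ strings and never becomes heavy, so every string has a bucket.

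In a bucket with at least two strings, $\lambda$ is determined by adjacent strings of the bucket. Line 2 therefore preserves (a) and (b).

After a burst or rebuild, the strings in affected buckets of size at least two have exact labels, giving (a). Suppose that $y$ is now alone at a tier $j$ and that its parent has just been made heavy. Then its label is $\lambda(y)\in[e_{j-1},e_j)$. This gives (b), because a tight tier has $e_{j-1}\ge e_j-1$. The only other case is that $y$ is alone at tier $2i-1$ after *Rebuild*$(i)$. Its label then lies in $[d_{i-1},e_{2i-1})$, and the tier is tight only if $d_i=d_{i-1}$. Again (b) holds.

Finally, (a)–(c) show that no label exceeds $\lambda^*$. Let $\lambda(y)=\lambda^*$. If (a) applies, we are done. Otherwise $d_i\le\lambda^*=\lambda(y)<e_j\le d_i+1$, so the tier is tight and the label is $d_i=\lambda^*$. ∎

**Searching.** By (d), a tier of level $i$ stores at most $5T_{i-1}$ strings. Buckets have at most $2\tau$ strings, and the bucket structure does not depend on the slot hash function. So each slot that we access has $O(\tau)$ records in expectation. Lines 1 and 2 take $O(\log L)$ expected time.

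**Bursting.** The new heavy nodes all hold the median string of the bucket, and their sizes are found by rank queries. A burst thus takes $O(L+\tau\log L)$ time. Every bucket created by a burst or rebuild has at most $\tau$ strings, so this cost is charged to $\tau$ insertions.

**Rebuilding.** Each heavy node other than the root held more than $\tau$ strings when it was marked. By (d), each tier numbered $2i-2$ or higher therefore has $O(T_{i-1}/\tau)$ heavy nodes.

*Rebuild*$(i)$ concatenates the slots and processes the $O(T_{i-1})$ records in packed form (Appendix A). It then spends $O(1)$ time per slot, word, heavy node, and changed label. Apart from label changes, it takes time
$$O\big(b^\gamma(1+T_{i-1}/w)+LT_{i-1}/\tau\big).$$
Divide by $T_i=T_{i-1}/b$ and sum over $i\le L\le b$. The cost per update is $O(b^\gamma/T+b^{\gamma+2}/w+b^3/\tau)=O(1)$.

**Label changes.** Take as potential the number of strings whose label differs from $\lambda$. An update relabels at most three strings and changes $\lambda$ for at most three, so it raises the potential by $O(1)$. A change on Line 5 either lowers the potential, or concerns a string that is alone in a heavy node of tier $2i-2$. There are $O(T_{i-1}/\tau)$ changes of the second kind, and the previous paragraph already pays for them.

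**Space.** Slots and heavy nodes take $O(T_0/\tau)=O(U)$ words, and there are at most $U$ records. We summarize the bounds below.

**Theorem 5.** *A labeler processes $U=O(n)$ updates in $O(U\log\log_w n)$ expected time and $O(1+U)$ space, and makes $O(U)$ label changes.*

## 6 Lower Bound

In this section, points are $w$-bit integers on the line, read from the most significant bit. The notation is independent of the earlier sections. Fix a data structure with amortized update time $t$, each of whose answers is correct with probability at least $2/3$. We convert it into a static predecessor structure and apply the following result.

**Theorem 6** (Pătraşcu and Thorup [18, 19]). *Let $\lg x=\lceil\log_2(x+2)\rceil$. Suppose that $M$ keys of $\ell\le w$ bits are stored in $Z$ cells, and put $\alpha=\lg(Z/M)+\lg w$. A randomized query algorithm that finds predecessors with small constant error probability makes*
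$$\Omega\left(\min\left\{\log_w M,\ \ \lg\frac{\ell-\lg M}{\alpha},\ \ \frac{\lg(\ell/\alpha)}{\lg\big(\frac{\alpha}{\lg M}\lg\frac{\ell}{\alpha}\big)},\ \ \frac{\lg(\ell/\alpha)}{\lg\big(\lg\frac{\ell}{\alpha}\big/\lg\frac{\lg M}{\alpha}\big)}\right\}\right)$$
*probes.*

Let $h=\lfloor\min\{\log w,\log_w n\}^{1/3}\rfloor$. Our goal is $t=\Omega(\log h)$, so we may assume that $h$ is large and $1\le t\le\log h$. All $o(1)$ terms refer to $h\to\infty$. For a small constant $\varepsilon>0$, put
$$R=\lceil h^\varepsilon\rceil,\qquad a=h\lceil\log w\rceil,\qquad M=2^{Ra},\qquad B=\lceil\log w\rceil^5,$$
$$N_j=2^{2a}w^{2(h-j)}M,\qquad g_j=3\lceil\log N_0\rceil(2B)^{h-1-j}.$$
Then $\log N_0\le(R+4)a=O(h^2\log w)$. Hence $2N_0<n$ and $2Bg_0\le w/2$.

### 6.1 The Update Sequence

Let $Y$ be a set of $M$ keys, each consisting of $h$ symbols of $a$ bits. The ***depth*** of a query $x\notin Y$ is the length of its longest prefix shared with a key. It lies in $\{0,\dots,h-1\}$. Fix any distribution $\mu$ on such queries. Let $\mu_j$ be $\mu$ conditioned on depth $j$. If that depth has probability zero, let $\mu_j$ be concentrated on an arbitrary key.

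Assign an independent random $w$-bit string $\Gamma(u)$ to every symbol sequence $u$. Given positions $0=\ell_0<\ell_1<\cdots$, the ***code*** $E(x_1\dots x_j)$ has $\ell_j$ bits. For each $i<j$, its bits in positions $[\ell_i,\ell_{i+1})$ are copied from $\Gamma(x_1\dots x_{i+1})$. The update sequence is *Round*$(0)$ below.

**Algorithm 2.**

*Round*$(j)$, for $j<h$:

1. Insert $N_j$ independent ***level-$j$ points***. For each, draw $x\sim\mu_j$ and append uniformly random bits to $E(x_1\dots x_j)$.
2. Repeat $w^2$ times: draw a uniform ***digit*** $D_j\in\{1,\dots,B\}$, set $\ell_{j+1}=\ell_j+D_jg_j$, and run *Round*$(j+1)$.
3. Delete the points inserted on Line 1.

*Round*$(h)$:

4. Perform $hN_h$ ***tests***. A test draws $j$ as the depth of a sample from $\mu$, and picks a random current level-$j$ point $y$. It inserts and then deletes the first $\ell_h$ bits of $y$, padded with zeros.

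The choice of the $g_j$ gives, for $j<h$,
$$\ell_h\le w/2,\qquad \ell_h-\ell_j\ge3\log N_0,\qquad \ell_h-\ell_{j+1}\le g_j .$$
There are $4hN_0$ updates, half of them in tests. So a random test costs at most $4t$ probes in expectation. A random call of *Round*$(j)$, including its recursive calls, costs at most $4htN_j$.

We make two modifications. We stop the data structure if an update is illegal or if it has made $h^2tN_0$ probes in total. We also map all addresses into $[N_0^3]$ by a public random function. With probability $1-o(1)$, neither modification affects the execution. Indeed, the last $w/2$ bits of all level points are then distinct and nonzero, the probe limit is not reached, and no two used addresses collide.

Now choose a test uniformly at random. Any two level points present at that time are within distance $2^{w-\ell_h+1}$ with probability $O(N_0^{-3})$. So with probability $1-o(1)$, the closest pair after the insertion consists of the test point and $y$. By Markov's inequality,
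$$\Pr[\text{the insertion reports this pair within }100t\text{ probes}]\ \ge\ \tfrac23-\tfrac1{25}-o(1).\tag{1}$$

### 6.2 A Static Query Algorithm

Freeze the memory just before the chosen test. As in the chronogram method [11], ***epoch $j$*** runs from the start of the current *Round*$(j)$ to the start of the current *Round*$(j+1)$. We store every written cell in a static dictionary [10], together with the epoch of its last write, if any. The ***public coins*** are $\Gamma$, the position of the test, the current digits, the address map, and the data structure's random bits. Their distribution does not depend on $Y$ or $\mu$.

On a query $x$, we simulate the insertion of $z=E(x)$, padded with zeros, for at most $100t$ probes. Writes go to a private copy. The ***transcript*** lists the addresses probed and their frozen contents.

Let $p_i$ be the probability of obtaining the same transcript when all bits of $z$ after the first $\ell_i$ are resampled. Thus $p_h=1$. The query algorithm can compute $p_i$ from $z$ and the transcript, with no further probes. We call $i$ a ***jump*** if $p_{i+1}>2^ap_i$.

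Suppose $x$ has depth $j$. The update sequence uses $\Gamma$ only on prefixes of keys. Therefore the bits of $z$ after the first $\ell_j$ are uniform and independent of the entire execution.

**Lemma 7.** *If $x$ has depth $j$, then with probability $1-o(1)$ there are only $O(tR)$ jumps $i\ge j$.*

*Proof.* Fix the memory and the first $\ell_j$ bits of $z$. There are at most $Q=(N_0^3+1)^{100t}$ transcripts, so $p_j\ge1/(hQ)$ with probability at least $1-1/h$. For $i\ge j$ we have $\mathbb E[p_i/p_{i+1}]\le1$. So with probability at least $1-1/h$, all these ratios are at most $h^2$. Since $\prod_{i\ge j}p_{i+1}/p_i=1/p_j$, the number of jumps is at most $(\log(hQ)+2h\log h)/a=O(tR)$. ∎

### 6.3 The Transcript Reveals the Depth

We use the following standard fact, where $I$ denotes mutual information and $H$ denotes entropy.

**Lemma 8.** *Let $G_1,\dots,G_N$ be independent given $C$, and suppose that $I(G_1,\dots,G_N;V\mid C)\le\eta^2N$. Let $i$ be an independent uniform index, and let $G'$ be a fresh sample of $G_i$ given $C$. Then $(C,V,i,G_i)$ and $(C,V,i,G')$ are within total variation distance $\eta$.*

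*Proof.* Independence gives $\sum_i I(G_i;V\mid C)\le\eta^2N$. Apply Pinsker's and Jensen's inequalities. ∎

**Lemma 9.** *Let $x\sim\mu$, and let $j$ be its depth. With probability at least $3/5$, the simulation probes a cell last written in epoch $j$, or $j$ is a jump.*

*Proof.* Couple $x$ with the chosen test: the test draws $j$, and $x$ is an independent sample of $\mu_j$. Fix $j$ and write $N=N_j$. Let $y_1,\dots,y_N$ be the current level-$j$ points, and let $y_i$ be the one picked by the test.

Let the ***context*** $C$ consist of the memory at the start of the current *Round*$(j)$ and the public coins. We exclude from $C$ the digits $D_j,\dots,D_{h-1}$ and the values of $\Gamma$ outside prefixes of keys. Given $C$, the points $y_1,\dots,y_N$ are independent and identically distributed.

Let $A$ be the set of addresses written in epoch $j$. Let $\Pi$ list the addresses and frozen contents of the cells written after epoch $j$. With probability $1-o(1)$, we have $|A|\le h^2tN$, and $\Pi$ has at most $h^2tN/w^2$ cells. If either is larger, replace it by the empty set. Then
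$$H(A)=O(h^2tN\log N_0)\le NB/h^2,\qquad \Pi\text{ takes at most }2^{N/h^3}\text{ values}.$$

Let the ***reduced memory*** be the memory in $C$, overwritten by $\Pi$. A string ***hits*** if its $100t$-probe simulation on the reduced memory probes an address that is in $A$ but not in $\Pi$. Unless a replacement occurred, these addresses are exactly the cells last written in epoch $j$, and the two memories agree elsewhere. So a string that hits probes such a cell in the frozen memory too. A string that does not hit has the same transcript in both memories.

We compare three strings of $\ell_h$ bits:

- $z^1$ is the prefix of $y_i$ that the test inserts;
- $z^2$ is the first $\ell_{j+1}$ bits of $y_i$, followed by fresh random bits;
- $z^3=E(x)$.

*Step 1: $z^1$ usually hits.* If the event in (1) occurs and $z^1$ does not hit, the simulation on the reduced memory recovers the last $w/2$ bits of $y_i$. This simulation depends only on $C$, the digits, $\Pi$, and the first half of $y_i$. Apply Lemma 8 to the second halves of the points, with $V=\Pi$, conditioning on $C$, the digits, and all first halves. Recovery has probability at most $1/h+2^{-w/2}$. Averaged over $j$, the string $z^1$ therefore hits with probability at least $0.62$.

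*Step 2: $z^2$ hits almost as often as $z^1$.* For $1\le d\le B$, let $G^d$ consist of the bits in positions $[\ell_j+dg_j,\ \ell_j+(d+1)g_j)$ of all $N$ points. Let $F^d$ consist of all their earlier bits. By the chain rule,
$$\sum_{d=1}^{B} I(G^d;A\mid C,F^d)\le H(A).$$
The digits $D_j,\dots,D_{h-1}$ are drawn after epoch $j$, so they are independent of $(C,y_1,\dots,y_N,A)$. Therefore
$$I\big(G^{D_j};A,\Pi\ \big|\ C,\text{digits},F^{D_j}\big)\le H(A)/B+H(\Pi)\le2N/h^2 .$$
Since $\ell_h-\ell_{j+1}\le g_j$, resampling the part of $G^{D_j}$ that belongs to $y_i$ turns $z^1$ into $z^2$. By Lemma 8, the probability of a hit changes by $O(1/h)$.

*Step 3: from $z^2$ to $z^3$.* This is a soft-covering argument [26], related to message compression [6]. Fix $C$ and the digits. Let $u_1,\dots,u_N$ be the $\ell_{j+1}$-bit prefixes of the points. They are independent, and each is distributed like the corresponding prefix $u$ of $z^3$. The first $\ell_j$ bits of $u$ take at most $M$ values.

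Fix a possible value $\pi$ of $\Pi$, without conditioning on it. This determines a reduced memory. Let $p(\sigma\mid u)$ be the probability of transcript $\sigma$ in that memory when the prefix $u$ is completed at random. For $v$ of length $\ell_j$, define
$$\phi_u(v,\sigma)=\begin{cases}p(\sigma\mid u)&\text{if $u$ extends $v$ and }p(\sigma\mid u)\le2^ap(\sigma\mid v),\\ 0&\text{otherwise.}\end{cases}$$
Put $\bar\phi=\mathbb E_u\phi_u$ and $X_\pi=\big\|\frac1N\sum_{r}\phi_{u_r}-\bar\phi\big\|_1$. We have
$$\mathbb E_u\big[\phi_u(v,\sigma)^2\big]\le2^a\Pr[v]\,p(\sigma\mid v)^2 .$$
Bounding each coordinate of the difference by its standard deviation gives
$$\mathbb E X_\pi\le\sum_{v,\sigma}p(\sigma\mid v)\sqrt{2^a\Pr[v]/N}\le\sqrt{2^aM/N}\le2^{-a/2}.$$

Changing one $u_r$ changes $X_\pi$ by at most $2/N$. By McDiarmid's inequality, $X_\pi$ exceeds its mean by more than $1/h$ with probability at most $e^{-N/(2h^2)}$. A union bound over all $\pi$ shows that $X_\Pi\le2/h$ with probability $1-o(1)$.

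Now also fix the execution up to the test. Let $\mathcal N$ be the set of pairs $(v,\sigma)$ whose transcript $\sigma$ does not hit. Since $z^3$ is independent of the execution given $C$ and the digits,
$$\Pr[z^3\text{ does not hit and }j\text{ is not a jump}]=\bar\phi(\mathcal N)\le\frac1N\sum_r\phi_{u_r}(\mathcal N)+X_\Pi\le\Pr[z^2\text{ does not hit}]+X_\Pi .$$
Here jumps are measured in the reduced memory. They are the same in the frozen memory when $z^3$ does not hit. Averaging and applying Steps 1 and 2, the left side is at most $0.38+o(1)$. ∎

### 6.4 Completing the Reduction

The query algorithm lists the epochs of the cells it probed and the $O(tR)$ largest jumps. By Lemmas 7 and 9, this list contains the depth of $x$ with probability at least $1/2$.

We add a dictionary of all prefixes of keys. We also store the predecessor for every one-symbol extension of such a prefix that is not itself a prefix of a key. A binary search on the list finds the largest listed $j$ for which $x_1\dots x_j$ is a prefix of a key. One more lookup either returns the predecessor of $x$ or shows that $j$ is not its depth, in which case we give up. Queries $x\in Y$ are handled by a single lookup.

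This scheme never errs, uses $M2^{O(a)}$ cells, and makes $O(t+\log R)$ probes. All constants here are independent of $\varepsilon$.

Given any distribution on pairs $(Y,x)$, let $\mu$ be the conditional distribution of $x$ given $Y$ and $x\notin Y$. Fixing the randomness gives a deterministic scheme that succeeds with probability at least $1/2$. By the minimax theorem, some distribution over deterministic schemes succeeds with probability at least $1/2$ on every pair $(Y,x)$.

We remove the shared randomness as in Newman's theorem [17]. Keys have $\ell=ha$ bits. By a Chernoff bound, there is a fixed list of $O(M\ell)$ schemes of which at least $2/5$ succeed on each pair $(Y,x)$. For each $Y$, sampling again gives $O(\ell)$ of these schemes, of which at least $1/3$ succeed on each $x$. We store their tables and their indices in the list. A query tries a constant number of them at random, and so has small constant error.

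After padding the space if necessary, Theorem 6 applies with $\alpha=\Theta(a)$, $\ell/\alpha=\Theta(h)$, and $\lg M/\alpha=\Theta(R)$. Its first three terms are $\Omega(\log h)$, and its fourth is $\Omega(\log h/\log(1/\varepsilon))$. Thus, for large $h$ and an absolute constant $c_1>0$,
$$t+\varepsilon\log h\ \ge\ c_1\,\frac{\log h}{\log(1/\varepsilon)} .$$
For a small enough constant $\varepsilon$, this gives $t=\Omega(\log h)$.

**Theorem 10.** *Any cell-probe data structure that maintains the closest pair of at most $n$ integers of $w$ bits, with each answer correct with probability at least $2/3$, has amortized expected update time $\Omega(\log\min\{\log w,\log_w n\})$.*

The line embeds isometrically in every dimension, so Theorems 3 and 10 combine as follows.

**Corollary 11.** *For every fixed dimension, every constant $\varepsilon>0$, and all $w\ge2^{\log^\varepsilon n}$, the amortized expected update time of dynamic closest pair is $\Theta(\log\log_w n)$. Its maximum over all word lengths is $\Theta(\log\log n)$.*

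## A Extended Preliminaries

**Packed arrays.** A packed array stores $\lfloor w/b\rfloor$ records per word, with a spare bit in each record. In a sorted packed array, rank queries, insertions, and deletions take $O(1)$ time per word [12, 20]. The most significant bit of a word, and hence an lcp, is found in $O(1)$ time [12].

On $N\le2^b$ packed records, each of the following takes $b^{O(1)}(1+N/w)$ time, as in packed sorting [1].

- *Applying a Boolean circuit of size $b^{O(1)}$ to every record and the record at a given offset.* One gate is evaluated for all records in a word by $O(1)$ shifts and bitwise operations.
- *Segmented prefix sums.* These take $O(\log N)$ such circuit applications.
- *Sorting.* Batcher's network takes $O(\log^2N)$ such circuit applications.

**Rebuilding.** Sorting $X_i$ and comparing adjacent records gives the labels on Line 5 of Algorithm 1. Any flagged subset, such as the records whose labels changed, can be moved to the front by sorting and then read one record at a time. Line 6 reads the label counts in $O(qL)$ time.

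For Line 7, the nodes of each tier are runs of consecutive records, and two segmented sums give every record the size of its run. This determines the heavy nodes and the tier of every record. A multiplication circuit gives the slot. We sort by tier, slot, and string, and extract the first position of every nonempty slot and one record for every heavy node.

Since $L\le b$, the packed steps take $O(b^\gamma(1+N/w))$ time in total, for an absolute constant $\gamma\ge3$ that does not depend on $s$.

**Signatures.** We use the multiply-shift hash function [9]. It multiplies a $g$-bit value by a random odd number modulo $2^g$ and keeps the top $q$ bits. Two distinct values collide with probability at most $2^{1-q}$. As in [3], we hash all $q$ fields of a coordinate with two multiplications, one for the even fields and one for the odd fields.

We also need to change the spacing of $q$ fields from $g$ to $g'$, where the fields are no wider than $\min\{g,g'\}$. Multiplying by $\sum_{j<q}2^{j(g'-g)}$, shifted to be an integer, places copy $j$ of field $i$ at position $ig+j(g'-g)$. If $g$ and $g'$ differ by a factor of at least $q+1$, the copies do not overlap. A mask then keeps those with $i=j$.

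If the spacing in a coordinate is below $kq(q+1)$, we first widen it to $kq(q+1)^2$. We then hash the fields and narrow the spacing to $kq$. Finally, we shift the results for the $k$ coordinates by $0,q,\dots,(k-1)q$ bits and combine them. The part of the string before the interval is hashed separately in each coordinate. All numbers involved have $O(w)$ bits.

## B Related Work

**Dynamic Closest Pair.** The structures of Golin et al. [13], Bespamyatnikh [5], and Wang et al. [24] accept real coordinates, which ours does not. Locality-sensitive orderings extend Chan's reduction to approximate bichromatic problems [8], and give $O(\log n)$ updates in doubling metrics [15]. These methods keep the points in sorted orders and pay for a predecessor search on each insertion. On the real RAM, the reduction from sorting applies even to deletions from presorted inputs [23].

**Integer Search.** Testing whether a new point creates a closer pair is a restricted form of range reporting. In one dimension, range queries take constant time on static sets [2]. Mortensen, Pagh, and Pătraşcu [16] answer them in $O(\log\log w)$ time on dynamic sets, with $O(\log w)$ update time. They also prove bit-probe trade-offs for the greater-than function, where a writer must act without knowing the reader's threshold. That idea motivates the random digits in Section 6.
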